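\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Lie}{{\mathfrak L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\pp}{{\mathsf p}}
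\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\begin{document}

\title[Riemannian realization of cyclic minimal models]{Cyclic minimal
$C_\infty$-models and a Riemannian characterization of formality for closed
manifolds with $b_1=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian metric $g$ on a closed oriented manifold $M$ defines, by Hodge
homotopy transfer, a minimal unital $C_\infty$-structure
$(\mu_2,\mu_3^g,\mu_4^g,\dots)$ on $H^*(M,\R)$. We determine all structures
that arise in this way when $b_1(M)=0$, in every dimension: they are exactly the
cyclic minimal models of the de Rham algebra. In particular, $M$ is formal if and
only if it has a metric with $\mu^g_k=0$ for all $k\ge3$, the property that
K\"ahler metrics and geometrically formal metrics have in common. We also show
that the Harrison class $[\mu_3]$ vanishes if and only if $\mu_3^g=0$ for some
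metric, and that for a suitable metric all the $\mu^g_k$ are defined over $\Q$ and
model the rational homotopy type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sullivan1975,Sullivan1977} Sullivan proved that the de Rham algebra
$\Aa^*(M)$ determines the real homotopy type of a simply connected closed
manifold $M$. He also observed that this homotopy type can prevent products of
harmonic forms from being harmonic, whatever the metric. In 1977 Chen
\cite{Chen1977} showed how to recover the homotopy type from the Hodge
decomposition of any one metric $g$. In current language
\cite{Merkulov1999,Zhou1999,CG2008,Huebschmann}, the Hodge homotopy
$d^-=\Delta^{-1}d^*$ transfers the wedge product to a minimal unital
$C_\infty$-structure $\mu^g=(\mu_2,\mu_3^g,\mu^g_4,\dots)$ on $H^*(M,\R)$. Here
$\mu_2$ is the cup product and, with $\pi$ the harmonic projection,
\[
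\mu_3^g(x,y,z)=\pi\bigl(d^-(x\wedge y)\wedge z-(-1)^{|x|}x\wedge d^-(y\wedge z)\bigr)
\]
for harmonic $x,y,z$. If $\mu_k^g=0$ for all $k\geq 3$, then $M$ is formal.

Two kinds of special metrics are known to have this property. For K\"ahler
metrics it follows from the $dd^c$-argument by which
Deligne--Griffiths--Morgan--Sullivan \cite{DGMS1975} proved formality in 1975. It
also holds for geometrically formal metrics, those for which products of harmonic
forms are harmonic. In 2001 Kotschick \cite{Kotschick2001} showed that such
metrics are rare. For instance they force $b_k\le\binom nk$, so they are far from
characterizing formality.

Other vanishing results come from degree restrictions and hold for every metric.
In 2021 Fiorenza--Kawai--L\^e--Schwachh\"ofer \cite{FKLS2021} used Hodge
homotopies to study $(r-1)$-connected manifolds of dimension $n\le 5r-3$, the
range treated by Crowley--Nordstr\"om \cite{CN}. Fiorenza--L\^e \cite{FL} then
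proved that $\mu_k^g=0$ for $k\ge\ell-1$ when $n\le\ell(r-1)+2$ and $\ell\geq4$,
which contains Miller's formality theorem \cite{Miller1979}, and they related the
Harrison class $[\mu_3]$ to the Bianchi--Massey tensor. In 2026 L\^e
\cite{Le2026} continued this program using the fact that $\mu^g$ is
\emph{cyclic} for the Poincar\'e pairing. The structure $\mu^g$ itself depends on
$g$. It is known to change by a cyclic isotopy \cite{Kajiura2007,CM2010}, and its
variation in families gives characteristic classes \cite{Matsuyuki}. To our
knowledge it was not known which members of the isotopy class come from metrics,
nor whether a formal manifold must have a metric whose higher multiplications
vanish. For the linear analogue of this question, the image of the period map of
a 4-manifold, see Scaduto \cite{Scaduto}.

In this paper we answer both questions for every closed oriented manifold with
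$b_1=0$. We prove that \emph{every cyclic minimal model of $\Aa^*(M)$ is equal to
$\mu^g$ for some Riemannian metric $g$} (Theorem \ref{thm:main}). Consequently
\emph{$M$ is formal if and only if it has a metric with $\mu^g_k=0$ for all
$k\ge3$} (Corollary \ref{cor:formal}). The weaker condition $[\mu_3]=0$ has a
similar characterization (Corollary \ref{cor:partial}), and Hodge theory for a
well chosen metric computes the rational homotopy type exactly
(Corollary \ref{cor:rational}).

The cyclic minimal models form an orbit of a nilpotent Lie group, which is
noncompact unless it is a point, so small perturbations of the metric cannot
suffice. We insert a very long neck along a hypersurface $\Sigma$ and shear it by
vector fields. The shear is locally tiny, but its total effect on $\mu^g$ can be
arbitrarily large. For a suitable $\Sigma$, iterated commutators of shears
produce every direction in the group, and a degree argument gives exact
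solutions. The algebraic preliminaries are essentially known
\cite{Stasheff1983,HL2008,CM2010}. Neck stretching for harmonic forms is
classical \cite{CLM1996} and is also the method of \cite{Scaduto}, and the use of
commutators is borrowed from control theory. The new ingredients are the sheared
necks, the uniform control of the whole transferred structure on them, and the
construction of $\Sigma$.

The paper has the following plan. Section \ref{sec:models} describes the orbit of
cyclic minimal models (Lemma \ref{lem:orbit}) and the variation of $\mu^g$ (Lemma
\ref{lem:variation}). Section \ref{sec:necks} proves the uniform estimates
(Propositions \ref{prop:uniform} and \ref{prop:chen}). Section \ref{sec:shears}
constructs the family of metrics (Proposition \ref{prop:family}). Section
\ref{sec:main} contains the realization theorem and its consequences. In Section
\ref{sec:conclusions} we show that the hypothesis $b_1=0$ cannot be dropped from
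the theorem and list some open problems.

\section{Hodge homotopy transfer and cyclic minimal models}\label{sec:models}

In this section we recall Chen's description of the Hodge homotopy transfer and
prove two lemmas in the form needed later. Unless stated otherwise, $M$ is a
closed connected oriented manifold of dimension $n\ge2$ with $b_1(M)=0$, and
cohomology has real coefficients. We follow the Koszul sign rule, and $\pm$
denotes a sign that depends only on degrees and orientations.

\subsection{Minimal models and Chen connections}
Fix a homogeneous basis $\{e\}$ of $H^{>0}(M)$ containing the class $\top$ with
$\int\top=1$. Let $\Lie$ be the free graded Lie algebra on letters $X_e$ of degree
$1-|e|<0$, and let $\Lie_0$ be the subalgebra generated by the $X_e$ with
$e\ne\top$. A superscript $[k]$ denotes the part of word length $k$. A minimal
unital $C_\infty$-structure on $H^*(M)$ is the same as a derivation $\p$ of
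$\Lie$ of degree $1$ with $\p^2=0$ and no linear part. The length $k$ part of
$\p$ is dual to $\mu_k$. For degree reasons every $\p X_e$ lies in $\Lie_0$.

\begin{definition}\label{def:model}
We call $\p$ a \emph{minimal model} of $M$ if there is an element
$\om\in\Aa^*(M)\otimes\Lie$ of total degree $1$ with
\begin{equation}\label{eq:MC}
d\om+\p\om+\tfrac12[\om,\om]=0,\qquad
\om^{[1]}=\sum_e\om_eX_e,\qquad [\om_e]=e .
\end{equation}
The quadratic part $\Omega\in\Lie_0$ of $\p X_\top$ is then the Poincar\'e
pairing. The model is \emph{cyclic} if $\p X_\top=\Omega$.
\end{definition}

Thus $\om$ is a $C_\infty$-quasi-isomorphism inducing the identity in
cohomology. Its coefficients are forms of degree at least $2$, and there are
finitely many of them. The minimal models form one conjugacy class under
\emph{isotopies}, the automorphisms of $\Lie$ whose linear part is the identity
\cite{Chen1977,Kadeishvili2009}.

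\begin{remark}
A model is cyclic when $\int\mu_k=0$ for $k\ge3$. This implies $\p\Omega=0$, and
it is equivalent to the usual condition that
$\int\mu_k(x_1,\dots,x_k)\,x_{k+1}$ be graded cyclically symmetric; see
\cite{HL2008}.
\end{remark}

By Chen's theorem \cite{Chen1977}, a metric $g$ determines a unique solution
$(\om,\p^g)$ of \eqref{eq:MC} with $\om^{[1]}$ harmonic and $\om^{[k]}$ coexact
for $k\ge2$. We call $\om$ the \emph{Chen connection}. It satisfies
\begin{equation}\label{eq:recursion}
\om=\om^{[1]}-\tfrac12d^-[\om,\om],\qquad \p^g\om^{[1]}=-\tfrac12\pi[\om,\om].
\end{equation}
Iterating \eqref{eq:recursion} gives the tree formula for homotopy transfer, so
$\p^g$ is the structure $\mu^g$ of the Introduction. We shall often use that
\begin{equation}\label{eq:orth}
\int_M\alpha\wedge\beta=0\qquad\text{if $\alpha$ is coexact and $\beta$ is coclosed.}
\end{equation}

\subsection{The orbit of cyclic minimal models}
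Let $\tr$ be the projection of the enveloping algebra of $\Lie_0$ onto its
quotient by graded commutators. The space $\Cc$ of \emph{cyclic Lie words} is
spanned by the elements $\tr(yz)$ with $y,z\in\Lie_0$. Put
$\mathbf x=\sum_{e\neq\top}e\otimes X_e$. We recall some standard facts
\cite{Kontsevich1993,HL2008}. Every $R\in\Cc$ has a Hamiltonian derivation
$\hh_R$ of $\Lie_0$, characterized by
\[
\eta R=\pm\int_M\tr(\eta\mathbf x\cdot\hh_R\mathbf x)
\qquad\text{for all derivations }\eta .
\]
The map $R\mapsto\hh_R$ is a bijection onto the derivations annihilating
$\Omega$, and it commutes with automorphisms fixing $\Omega$. The bracket
$\hh_RR'=\pm\hh_{R'}R$ is computed by deleting a pair of Poincar\'e dual letters
from $R$ and $R'$ and splicing the two words.

A cyclic minimal model is therefore $\hh_W$ for a unique \emph{potential}
$W\in\Cc$ of degree $3-n$. The cyclic Lie words of degree $2-n$ and length at
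least $3$ form a finite dimensional nilpotent Lie algebra $\g$. The group
$G=\exp\g$ consists of the isotopies of $\Lie_0$ fixing $\Omega$, and it acts
linearly and unipotently on potentials.

\begin{lemma}[cf. \cite{Stasheff1983,HL2008}]\label{lem:orbit}
{\rm(1)} Over $\R$ or $\Q$, every minimal model is isotopic to a cyclic one. If
$\mu_3=\dots=\mu_k=0$ in the given model, the same holds in the cyclic one.

{\rm(2)} The potentials of the cyclic minimal models form a single $G$-orbit
$\Oo$. It is a closed submanifold of the space of potentials.
\end{lemma}

\begin{proof}
Since $\Omega$ is nondegenerate, every $y\in\Lie_0^{[j]}$ with $j\ge2$ equals
$\eta\Omega$ for a derivation $\eta$ that raises length by $j-2$. We extend
$\eta$ by $\eta X_\top=0$.

(1) Suppose $\p X_\top=\Omega+y+(\text{longer words})$ with $y$ of length
$j\ge3$. Then $e^{-\eta}\p e^{\eta}$ has no such term of length $j$, and it
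agrees with $\p$ in lengths less than $j$. Induct on $j$.

(2) Let $\Phi\p=\p'\Phi$, with $\p,\p'$ cyclic and $\Phi$ an isotopy. Write
$\Phi X_\top=X_\top+y+(\text{longer words})$ with $y\in\Lie_0^{[j]}$, $j\geq2$.
The derivation $\zeta=[\p',\eta]$ has degree $0$, commutes with $\p'$, raises
length, and satisfies $\zeta X_\top=y$. Replacing $\Phi$ by $e^{-\zeta}\Phi$
increases $j$. After finitely many steps $\Phi X_\top=X_\top$, and then
$\Phi\Omega=\Omega$, so $\Phi\in G$. Orbits of connected unipotent groups are
closed submanifolds \cite[Theorem 3.1.4]{CorwinGreenleaf}.
\end{proof}

\begin{lemma}[cf. \cite{Kajiura2007,CM2010,Le2026}]\label{lem:variation}
Every $\p^g$ is cyclic. Let $W^g$ be its potential. Along a smooth path of
metrics, put $\mathsf S=-*^{-1}\dot*$, and let $R\in\g$ be the part of length at
least $3$ of
\begin{equation}\label{eq:R}
\tfrac12\int_M\tr(\mathsf S\om\cdot\om).
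\end{equation}
Then $\dot W^g=\pm\hh_RW^g$, with a sign depending only on $n$.
\end{lemma}

\begin{proof}
Write $\p=\p^g$. We have $\p X_\top=\pm\frac12\int[\om,\om]$, and this is
quadratic by \eqref{eq:orth}. Put
$W=\int\tr(\frac12\om\,d\om+\frac13\om^3)$. By \eqref{eq:MC}, a variation $\om'$
of $\om$ changes $W$ by $\pm\int\tr(\om'\cdot\p\om)$. For $\om'=\eta\om$ this
equals $\pm\int\tr(\eta\mathbf x\cdot\p\mathbf x)$, by \eqref{eq:orth}. Hence
$W=\pm W^g$.

Now take $\om'=\dot\om$ and put $\nu=\dot\om-\mathsf S\om$. Since $*\nu$ is the
derivative of $*\om$, the form $\nu^{[1]}$ is coclosed and the other $\nu^{[k]}$
are coexact. Also $\dot\om^{[1]}$ is exact. Therefore
\[
\int\tr(\nu\cdot\p\om)=\int\tr(\nu^{[1]}\cdot\p\om^{[1]})
=-\int\tr(\mathsf S\om^{[1]}\cdot\p\om^{[1]}),
\]
and so
\[
\pm\dot W=\int\tr(\mathsf S\om\cdot\p\om)-\int\tr(\mathsf S\om^{[1]}\cdot\p\om^{[1]}).
\]
Differentiating $*\alpha\wedge*\beta=\pm\alpha\wedge\beta$ shows that $\mathsf S$
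is skew for the wedge pairing. The right-hand side is thus
$\pm\p R=\pm\hh_RW^g$.
\end{proof}

We let $\g$ act with the sign for which the last formula reads
$\dot W^g=R\cdot W^g$.

\section{Hodge theory on manifolds with long sheared necks}\label{sec:necks}

In this section we bound the Chen connection, uniformly in the lengths of the
necks, in a norm compatible with products. The hypothesis $b_1(M)=0$ is used only
in Proposition \ref{prop:chen}.

\subsection{Sheared necks}
Let $N\subset M$ be a closed cooriented hypersurface with components $N_j$ and
with a fixed metric. Let $M^\circ$ be the complement of an open tubular
neighbourhood of $N$, with a fixed metric that is a product on a long collar of
the boundary. Given lengths $L=(L_j)$, glue in necks $N_j\times[0,L_j]$. The
result is diffeomorphic to $M$, canonically up to isotopy. On the $j$-th neck we
use the coordinate $t=L_js$, $s\in[0,1]$, and we put $\eps=1/L_j$.

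Let $V=(V_s)$ be a smooth family of vector fields on $N$ that vanishes for
$s\notin[\frac14,\frac34]$. The operator $\mathsf T=1+ds\wedge\iota_{V_s}$ is an
automorphism of the exterior algebra. Let $g_{L,V}$ be the metric obtained by
applying $\mathsf T$ to orthonormal coframes of the product metric on the necks.
Its Hodge star is $\mathsf T*_0\mathsf T^{-1}$, where $*_0$ is the product one.

On a neck write a form $\alpha$ and its differential as
\[
\alpha=u+dt\wedge v,\qquad d\alpha=\eta'+dt\wedge\eta'',\qquad
\text{and put } w=v-\eps\,\iota_Vu .
\]
Then
\begin{equation}\label{eq:d}
d_Nu=\eta',\qquad \p_tu-d_Nv=\eta''.
\end{equation}
Since $*\alpha=\pm *_Nw+dt\wedge(\pm*_Nu\pm\eps\,\iota_V{*_N}w)$, a coclosed
$\alpha$ satisfies
\begin{equation}\label{eq:dstar}
d_N^*w=0,\qquad \p_tw=d_N^*u\pm\eps\,d_N^*(V^\flat\wedge w).
\end{equation}
We identify $H^*(N)$ with harmonic forms. By \eqref{eq:dstar}, $\pi_Nw$ is
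independent of $t$, and $\pm*_N\pi_Nw$ is the restriction of the class
$[*\alpha]$. Hence
\[
b(\alpha):=(L_j\,\pi_Nw|_{N_j})_j\ \in\
B_L:=\{(L_j*_N(x|_{N_j}))_j:\ x\in H^*(M)\}.
\]
Let $\delta\colon H^{*-1}(N)\to H^*(M)$ be the map $\beta\mapsto[ds\wedge\beta]$.
Its kernel is the annihilator of the restricted classes, so
$B_L\cap\ker\delta=0$.

\begin{definition}
A sequence of pairs $(L,V)$ is \emph{admissible} if all $L_j\to\infty$, the
families $V$ converge in $C^\infty$, and $B_L$ converges to a subspace $B$ with
$B\cap\ker\delta=0$.
\end{definition}

For example, this holds with $B=B_L$ if the $L_j$ are equal and $V=0$. Fix an
admissible sequence. All estimates hold far enough along it, with constants $C$
independent of $L$.

Choose $\kappa>0$ smaller than the least nonzero eigenvalue of $|d_N+d_N^*|$, and
put
\[
\rho(t)=\eps+e^{-\kappa t}+e^{-\kappa(L_j-t)} .
\]
Let $|\cdot|_{k,t}$ be the Sobolev $H^k$-norm on $N_j\times[t-1,t+1]$. For
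$k>n+2$ define
\[
\|\alpha\|_k=\|\alpha\|_{H^k(M^\circ)}
+\sup_{j,t}\bigl(|u|_{k,t}+\rho(t)^{-1}|v|_{k,t}\bigr).
\]
Since $dt\wedge dt=0$ and $\int\rho\,dt\le C$, we have
\begin{equation}\label{eq:algebra}
\|\alpha\wedge\beta\|_k\le C\|\alpha\|_k\|\beta\|_k,\qquad
\Bigl|\int_M\alpha\Bigr|\le C\|\alpha\|_k .
\end{equation}
We write $u=u^0+u^e+u^c$ for the harmonic, exact and coexact parts on $N$, and
similarly for other forms. Let $K$ be the union of $M^\circ$ with the first and
last three units of each neck.

\begin{lemma}\label{lem:neck}
If $\alpha$ is coclosed, then
\[
\|\alpha\|_k+\sup\rho^{-1}|u^e|_{k,t}\le C\Ee,\qquad\text{where }
\Ee=\|d\alpha\|_k+\|\alpha\|_{L^2(K)}+|b(\alpha)| .
\]
\end{lemma}

\begin{proof}
Interior elliptic estimates bound the $H^{k+1}$-norm of $\alpha$ by $C\Ee$ within
distance $2$ of $M^\circ$. By \eqref{eq:d}, $u^c=d_N^-\eta'$ and
$\p_tu^0=\pi_N\eta''$. Hence
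\[
|u^c|_{k,t}+|\nabla^Nu^c|_{k,t}+|u^0|_{k+1,t}\le C\Ee,\qquad |w^0|\le\eps\Ee,
\]
and $w^e=0$ by \eqref{eq:dstar}. The remaining part $\zeta=u^e+w^c$ satisfies
\[
(\p_t-d_N-d_N^*)\zeta=f:=(\eta'')^e+\eps\,d_N\iota_Vu\pm\eps\,d_N^*(V^\flat\wedge w),
\]
where $|f|_{k,t}\le C\rho(t)\Ee+C\eps|\zeta|_{k+1,t}$. It is orthogonal to the
harmonic forms on $N$. Expanding in eigenforms of $d_N+d_N^*$ gives, for some
$\kappa'>\kappa$,
\[
\|\zeta(t)\|_{L^2}\le C\Ee\bigl(e^{-\kappa't}+e^{-\kappa'(L_j-t)}\bigr)
+C\int e^{-\kappa'|t-t'|}\|f(t')\|_{L^2}\,dt' .
\]
As $|\rho'|\le\kappa\rho$, this and interior estimates give
\[
\sup\rho^{-1}|\zeta|_{k+1,t}\le C\bigl(\Ee+\sup\rho^{-1}|f|_{k,t}\bigr)
\le C\Ee+C\eps\sup\rho^{-1}|\zeta|_{k+1,t}.
\]
For small $\eps$ the last term is absorbed. Finally $v=w+\eps\iota_Vu$ and
$\eps\le\rho$.
\end{proof}

\subsection{Broken forms and the uniform estimate}
Let $\hat M$ be $M^\circ$ with half-infinite cylinders attached to its boundary.

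\begin{definition}
A \emph{broken form} consists of a form $\hat\alpha$ on $\hat M$ and a form
$\bar\alpha=\bar u+ds\wedge\bar v$ on $N\times[0,1]$, with $\bar u$ Lipschitz in
$s$ and $\bar v$ bounded, such that on each end $\hat\alpha$ converges
exponentially to the adjacent boundary value $\bar u_0$ or $\bar u_1$. It is
\emph{in gauge} if $\hat\alpha$ is coclosed and $\bar w=\bar v-\iota_V\bar u$
satisfies
\[
d_N^*\bar u=0,\qquad d_N^*\bar w=0,\qquad \pi_N\bar w=b
\quad\text{for a constant } b\in B .
\]
\end{definition}

\begin{lemma}\label{lem:limit}
A sequence with $\|\alpha\|_k+\|d\alpha\|_k$ bounded has a subsequence converging
to a broken form, in the following sense: $\alpha\to\hat\alpha$ in
$C^1_{\rm loc}(\hat M)$, $u(L_js)\to\bar u_s$ in $C^1(N)$ locally uniformly in
$s\in(0,1)$, and $L_jv(L_js)\to\bar v_s$ weakly on compact subsets of $(0,1)$.
Products, differentials and integrals pass to the limit. A limit of coclosed
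forms is in gauge, with $b=\lim b(\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $\p_tu=O(\rho)$. So on compact subsets of $(0,1)$ the forms
$u(L_js)$ are uniformly Lipschitz and the forms $L_jv(L_js)$ are bounded. This
and Rellich's theorem give the subsequence. On an intermediate region
$A\le t\le\sigma L_j$ we have
$\int\rho\,dt\le\kappa^{-1}e^{-\kappa A}+\sigma+o(1)$, and likewise at the other
end. For $A$ large and $\sigma$ small, $u$ is therefore almost constant on these
regions, and they contribute little to integrals. This proves the matching of
boundary values and the convergence of integrals. Each term of a product contains
at most one weakly convergent factor. For coclosed forms $|b(\alpha)|$ is bounded
by $C\|\alpha\|_k$, and the last assertion follows from \eqref{eq:dstar} and the
bound on $u^e$ in Lemma \ref{lem:neck}.
\end{proof}

Choose closed forms $\zeta_i$ representing a basis of $H^*(M)$ that are pulled
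back from $N$ on the necks, and put $\per\alpha=(\int\alpha\wedge\zeta_i)_i$. A
closed broken form becomes translation invariant on the ends after subtracting
the differential of an exponentially decaying form. It then glues to a closed
current on $M$. So it has a cohomology class, which is determined by its periods.

\begin{lemma}\label{lem:closed}
Let $(\hat\alpha,\bar\alpha)$ be closed and in gauge, with class $x$.
\begin{enumerate}
\item $\bar u_s$ is the harmonic representative of $x|_N$. If $x|_N=0$, then
$\bar\alpha=ds\wedge b$ with $b\in B$.
\item If $x$ vanishes on a component of $M^\circ$, then $\hat\alpha$ vanishes on
the corresponding component of $\hat M$.
\item If $x|_{M^\circ}=0$, then $\delta b=x$. If $x=0$, the broken form is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\bar u_s$ is closed and coclosed. If it vanishes, then
$\bar v=\bar w$ is closed and coclosed as well. (2) On such a component
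$\hat\alpha$ decays exponentially by (1), and it is exact. It has a bounded
primitive, because a closed form on an end is cohomologous to a translation
invariant one. Stokes' theorem gives $\int\hat\alpha\wedge*\hat\alpha=0$. Part
(3) follows from (1), (2) and $B\cap\ker\delta=0$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Coclosed forms satisfy $\|\alpha\|_k\le C(\|d\alpha\|_k+|\per\alpha|)$. In
particular, the harmonic representative of a fixed class is bounded in every norm
$\|\cdot\|_k$.
\end{proposition}

\begin{proof}
Otherwise there are coclosed forms with $\|\alpha\|_k=1$ and
$\|d\alpha\|_k+|\per\alpha|\to0$. By Lemmas \ref{lem:limit} and \ref{lem:closed}
a subsequence converges to zero. Then $\Ee\to0$, which contradicts Lemma
\ref{lem:neck}.
\end{proof}

\begin{proposition}\label{prop:chen}
Let $b_1(M)=0$. The derivations $\p^{g_{L,V}}$ are bounded, and the Chen
connections are bounded in every norm $\|\cdot\|_k$. A subsequence converges to a
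solution of \eqref{eq:MC} whose coefficients are broken forms in gauge.
\end{proposition}

\begin{proof}
We induct on the length $j$; the case $j=1$ is Proposition \ref{prop:uniform}.
The class of $\pi\alpha$ is determined by the integrals of $\alpha$ against
harmonic forms. So \eqref{eq:recursion} and \eqref{eq:algebra} bound the length
$j$ part of $\p$, and then \eqref{eq:MC} bounds $d\om^{[j]}$. Write a coefficient
of $\om^{[j]}$ as $\alpha+\alpha'$, with $\alpha'$ harmonic and $\per\alpha=0$.
Proposition \ref{prop:uniform} bounds $\alpha$. Since
$\pi(\alpha+\alpha')=0$, the form $\alpha'=-\pi\alpha$ is bounded too. Now apply
Lemma \ref{lem:limit}.
\end{proof}

\section{Shears along a hypersurface and their commutators}\label{sec:shears}

In this section we compute the effect of a shear on the potential in the limit of
long necks. We then construct a hypersurface on which shears generate all of
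$\g$. Throughout, $n\ge7$ and $m=n-1$.

\subsection{Transport along a neck}
Let $\Sigma$ be a component of $N$. Assume that $V$ is supported on $\Sigma$ and
that all elements of $B$ vanish on $\Sigma$. Consider a limit of Chen
connections, write $u+ds\wedge v$ for its part on $\Sigma\times[0,1]$, and put
$F_s=\pi u_s\in H^{\ge2}(\Sigma)\otimes\Lie$. In this subsection $d,d^-,\pi$
refer to $\Sigma$.

Let $\Lie_\Sigma$ be the free Lie algebra on symbols $\la\gamma\ra$ of degree
$1-m+|\gamma|$, linear in $\gamma\in H^{\le m-2}(\Sigma)$. An element $F$ as above
is the same as the homomorphism $\Lie_\Sigma\to\Lie$ given by
$\la\gamma\ra\mapsto\int_\Sigma\gamma\wedge F$. Universal Lie polynomials in $F$
are thus elements of $\Lie_\Sigma$, and similarly for cyclic words.

A vector field $V$ on $\Sigma$ defines an endomorphism $S_V=\pi\iota_V$ of
$H^*(\Sigma)$ of degree $-1$. It satisfies
\begin{equation}\label{eq:sym}
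\int_\Sigma Sx\wedge y=-(-1)^{|x|}\int_\Sigma x\wedge Sy .
\end{equation}
For any $S$ of degree $-1$ satisfying \eqref{eq:sym}, define a derivation
$\xi^{(2)}_S$ of $\Lie_\Sigma$ and a cyclic word $P_S^{(2)}$ by
\begin{equation}\label{eq:leading}
\xi_S^{(2)}\colon F\mapsto\tfrac12S[F,F]+[F,SF],\qquad
P^{(2)}_S=\tfrac12\int_\Sigma\tr(SF\cdot F).
\end{equation}
They depend only on $S$ and on the ring $H^*(\Sigma)$.

\begin{lemma}\label{lem:transport}
There are a derivation $\xi_V$ of $\Lie_\Sigma$ of degree $0$ and a cyclic word
$P_V$ of degree $2-n$, both linear in $V$ and determined by $V$ and the metric of
$\Sigma$, with the following properties.
\begin{enumerate}
\item Up to longer words, $\xi_V=\xi^{(2)}_{S_V}$ and $P_V=P^{(2)}_{S_V}$.
\item $\p_sF_s=F_s\circ\xi_{V_s}$.
\item For a fixed variation $\dot V$ of the family $V$, the expression
\eqref{eq:R} converges to $\int_0^1F_s(P_{\dot V_s})\,ds$.
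\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:MC} reads
\[
du+\p u+\tfrac12[u,u]=0,\qquad \p_su=Dv,\qquad D=d+\p+[u,\cdot\,].
\]
The gauge conditions say that $d^-u=0$ and that $w=v-\iota_Vu$ is coexact. The
first equation gives $u=F-\frac12d^-[u,u]$, so $u$ is a universal polynomial in
$F$. It also gives $D\iota_Vu=\mathcal L_Vu$, whence
$\p_su=\mathcal L_Vu+Dw$. Applying $d^-$ and $\pi$ we find
\[
w=-d^-(\mathcal L_Vu+[u,w]),\qquad \p_sF=\pi(\mathcal L_Vu+[u,w]).
\]
The first identity determines $w$ recursively as a polynomial in $F$. The second
then defines $\xi_V$ and proves (2).

Write $S=S_V$. Up to longer words, $du=-\frac12(1-\pi)[F,F]$, and $w$ equals
$SF-\iota_VF$ plus an exact form. Hence, up to longer words,
\[
\pi\mathcal L_Vu=\pi\iota_Vdu=\pi[F,\iota_VF]+\tfrac12S\pi[F,F],\qquad
\pi[u,w]=\pi[F,SF]-\pi[F,\iota_VF].
\]
Their sum is $\xi_S^{(2)}$. Define $P_V=\frac12\int_\Sigma\tr(\iota_Vu\cdot u)$.
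This proves (1).

For (3), put $\sigma=ds\wedge\iota_{\dot V}$. From
$*=\mathsf T*_0\mathsf T^{-1}$ we get $\mathsf S=\sigma-*^{-1}\sigma*$. The
contribution of $\sigma$ to \eqref{eq:R} converges to the stated limit. The other
contribution is $\pm\frac12\int\tr(\sigma{*\om}\cdot{*\om})$. It is an integral
with respect to $ds$ of a quadratic expression in the tangential part of $*\om$.
That part is $O(\eps)$ on the support of $\dot V$, so the contribution is
$O(\eps^2)$.
\end{proof}

\subsection{Prescribing the linear part of a shear}
A submanifold is \emph{framed} if its normal bundle is trivial. We use two
classical facts about a closed oriented manifold. Every integral homology class
has a nonzero multiple represented by a closed oriented submanifold, and below the
middle dimension the submanifold can be taken framed. These are theorems of Thom
and Serre; see \cite[Theorems II.2 and II.4]{Thom1954}. In positive dimension and
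codimension at least $2$, components can be joined by thin tubes, and this
preserves framings.

Let $\ell\in H_p(\Sigma)$ with $1\le p\le m/2$, let $\lambda$ be its Poincar\'e
dual, and let $\beta\in H^{p-1}(\Sigma)$. Put
\[
S_{\ell,\beta}\,x=\ell(x)\,\beta\pm\Bigl(\int_\Sigma\beta\wedge x\Bigr)\lambda ,
\]
with the sign dictated by \eqref{eq:sym}.

\begin{lemma}\label{lem:linear}
Let $\Lambda\subset H_*(\Sigma)$ be spanned by the groups $H_p(\Sigma)$ with
$1\le p<m/2$ and by the classes of finitely many disjoint connected framed
submanifolds of dimension $m/2$. There is a sequence of metrics on $\Sigma$ along
which every $S_{\ell,\beta}$ with $\ell\in\Lambda$ is a limit of operators $S_V$.
\end{lemma}

\begin{proof}
Choose disjoint connected framed submanifolds $Y_j$, of dimensions $p_j$, whose
classes span $\Lambda$. We can assume that
\begin{equation}\label{eq:inj}
H^{p_j-1}(\Sigma)\to H^{p_j-1}(Y_j)\quad\text{is injective.}
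\end{equation}
Indeed, if $p_j>1$, take framed submanifolds $Y'$ spanning $H_{p_j-1}(\Sigma)$, in
general position. Then join to $Y_j$ the null-homologous submanifolds
$Y'\times S^1$, where $S^1$ is a small circle in a normal disc.

Apply Section \ref{sec:necks} to the manifold $\Sigma$ and the hypersurface
$N'=\bigsqcup Y_j\times S^{m-p_j-1}$, with product metrics, equal lengths and no
shear. By \eqref{eq:sym}, $S_V$ is determined by the numbers
$\int\iota_Vx\wedge y$ for harmonic $x,y$ with $|x|+|y|=m+1$ and
$1\le|x|\le|y|$. Such a class $y$ has degree greater than $m/2$. It vanishes on
the tubes around the $Y_j$, and also on their complement, since its dual homology
class is carried by the $Y_j$. By Lemma \ref{lem:closed} its harmonic
representative converges to $ds\wedge b_y$ with $\delta b_y=y$, and
$b_y=*_{N'}(y'|_{N'})$ for some $y'\in H^{|x|-1}(\Sigma)$. The map
$y'\mapsto y$ is therefore onto, and it is bijective by Poincar\'e duality. The
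tangential part of $x$ converges to the harmonic representative of $x|_{N'}$.

Let $V^0$ be a vector field on $Y_j$, and let $V=\chi(s)V^0$ on the $j$-th neck,
where $\chi$ is a bump function of integral $1$. Then
\[
\int_\Sigma\iota_Vx\wedge y\ \longrightarrow\
c_j\int_{Y_j}\la\iota_{V^0}x_j,\,y'_j\ra\,{\rm vol},\qquad c_j\ne0,
\]
where $x_j,y_j'$ are the harmonic representatives of the restrictions to $Y_j$.
The limit is zero if $|x|>p_j$. If $|x|=p_j$, then $x_j$ is a fixed nonzero
multiple of $(\int_{Y_j}x)\,{\rm vol}$, and $\iota_{V^0}{\rm vol}$ is an arbitrary
$(p_j-1)$-form. By \eqref{eq:inj} we obtain in this degree the product of
$\int_{Y_j}x$ with an arbitrary linear function of $y$. The terms with
$|x|<p_j$ are cancelled by induction on $p_j$, since $\Lambda$ contains all the
homology in those degrees.
\end{proof}

\subsection{The choice of the hypersurface}\label{subs:design}
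Call a class of $M$, and the corresponding letter, \emph{low} if its degree is
less than $n/2$, and \emph{high} otherwise. Choose connected framed submanifolds
$Y_a$ whose classes form bases of $H_p(M)$ for $2\le p<n/2$. Choose connected
oriented submanifolds $Z_c$ whose classes form bases of $H_q(M)$ for
$0\le q\le n/2$. As the basis $\{e\}$ we take the low classes $a$ dual to the
$[Y_a]$ and the high classes $c$ Poincar\'e dual to the $[Z_c]$. By general
position these submanifolds are disjoint, except that the $Z_c$ of dimension $n/2$
may meet in finitely many points.

Take thin tubular neighbourhoods $Y_a\times\R^{n-|a|}$. In disjoint balls of
$\R^{n-|a|}$ choose a compact domain $D_a$ bounded by a torus $\T^{m-|a|}$, and a
torus $\T^{q-|a|}$ for each $c$ with $q=\dim Z_c>|a|$. Join each
$Y_a\times\T^{q-|a|}$ to $Z_c$ by a thin tube. This does not change $[Z_c]$, and
we keep the name $Z_c$.

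Let $U_c$ be a thin tubular neighbourhood of $Z_c$ if $\dim Z_c<n/2$. Let $U_*$ be
a thin regular neighbourhood of the union of the remaining $Z_c$. Join slightly
larger copies of these neighbourhoods and the domains $Y_a\times D_a$ by
$1$-handles, in the pattern of a tree. This gives a connected domain $M_+$ with
connected boundary $\Sigma$. Let $M_-$ be the closure of its complement. We put
\[
N=\Sigma\sqcup\p U_*\sqcup\bigsqcup\p U_c ,
\]
and we orient the neck of $\Sigma$ from $M_+$ to $M_-$. A high class $c$ vanishes
off $Z_c$. So it vanishes on $N$, and on every component of $M^\circ$ except for
those in $U_*$ when $|c|=n/2$.

The manifold $\Sigma$ has connected summands $Y_a\times\T^{m-|a|}$. Collapsing the
other summands and projecting gives a map $\Sigma\to\T^{m-|a|}$. In the same way
the summand $Y_a\times\T^{q-|a|}$ of $Z_c$ gives a map $M_+\to\T^{q-|a|}$. We call
the pull-backs of the standard generators of $H^1$ of these tori \emph{angular
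classes}. Let $\lambda_a$ and $\Theta_{a,c}$ be the pull-backs of the top classes
of the two kinds of tori. Both are products of angular classes. Up to sign,
$\lambda_a$ is Poincar\'e dual in $\Sigma$ to the class $\ell_a$ of the framed
submanifold $Y_a\times\{\rm pt\}$. These submanifolds are disjoint, and every
angular class vanishes on them. Hence
\begin{equation}\label{eq:vanish}
\lambda_a\wedge\theta=0\quad\text{in }H^*(\Sigma),\text{ for every $a$ and every
angular class }\theta .
\end{equation}

From now on $L$ is a single large number. We give the neck of $\p U_c$ the length
$L^{n-\dim Z_c}$, and the necks of $\Sigma$ and $\p U_*$ the length $L$. These
lengths are admissible. Indeed, a class of degree $q<n/2$ restricts to zero on
$\p U_c$ if $\dim Z_c<q$. Among the other components, the $\p U_c$ with
$\dim Z_c=q$ have the longest necks. Restriction maps $H^q(M)$ isomorphically
onto the span of the pull-backs to these $\p U_c$ of the orientation classes of the
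$Z_c$, which are nonzero by the Gysin sequence. So $B_L$ converges to the span $B$
of the Hodge stars $b_c$ of these pull-backs. After rescaling, $ds\wedge b_c$ is a
Thom form of $Z_c$, and $\delta b_c=c$. All elements of $B$ vanish on $\Sigma$, so
Lemma \ref{lem:transport} applies.

Let $\Lie_{(k)}$ and $\g_{(k)}$ be spanned by the words with at least $k$ low
letters.

\begin{lemma}\label{lem:pinned}
Let $|\gamma|>0$. In every limit of Chen connections, $F_0\la\gamma\ra$ lies in
$\Lie_{(1)}$, and its class modulo $\Lie_{(2)}$ is independent of the metric on
$N$, of $V$ and of the subsequence. Moreover, modulo $\Lie_{(2)}$,
\[
F_0\la\lambda_a\ra\equiv\pm X_a,\qquad F_0\la\Theta_{a,c}\ra\equiv\pm[X_a,X_c].
\]
\end{lemma}

\begin{proof}
We first locate the limit of $\om_c$ for a high class $c$, using Lemma
\ref{lem:closed}. If $|c|>n/2$, it is $ds\wedge b_c$. If $|c|=n/2$, it vanishes on
the necks, because $B$ is zero in degree $n/2-1$, and it is a decaying closed form
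on $U_*$ with its ends attached. Its compactly supported class is dual to $[Z_c]$,
because $H_{n/2}(U_*)\to H_{n/2}(M)$ is an isomorphism. In both cases $\om_c$
tends to zero on $M_-$ and on the neck of $\Sigma$, and
\begin{equation}\label{eq:trap}
\int_{M_+}\zeta\wedge\om_c\ \longrightarrow\ \int_{Z_c}\zeta
\end{equation}
for every sequence of closed forms $\zeta$ on $M_+$ in a fixed class and bounded
in $\|\cdot\|_k$.

The element $F_0\la\gamma\ra$ has degree at least $3-n$, so its words contain at
most one high letter. Modulo $\Lie_{(2)}$ only $X_a$, $X_c$ and $[X_a,X_c]$ can
occur. The coefficient of $X_e$ is $\pm\int_\Sigma\gamma\wedge e$. This is zero for
high $e$, and it gives the formula for $\lambda_a$.

The word $[X_a,X_c]$ occurs only if $|\gamma|=\dim Z_c-|a|\le n/2-2$. As high
classes vanish on $\Sigma$, the Mayer--Vietoris coboundary of $\gamma$ is then
zero. So $\gamma=\gamma_++\gamma_-$, where $\gamma_\pm$ extends to a closed form on
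$M_\pm$. By \eqref{eq:MC} the coefficient $\om_{a,c}$ of $[X_a,X_c]$ in $\om$
satisfies
\[
d\om_{a,c}=\pm(\om_a\wedge\om_c-\om_{ac}),
\]
where $\om_{ac}$ is the harmonic representative of the high class $ac$. In the
limit $\om_{a,c}$ is therefore closed on $M_-$ and on the neck of $\Sigma$. By
Stokes' theorem and \eqref{eq:trap}, the coefficient of $[X_a,X_c]$ in
$F_0\la\gamma\ra$ is
\[
\pm\Bigl(\int_{Z_c}\gamma_+\wedge a-\int_{Z_{ac}}\gamma_+\Bigr),
\]
where $Z_{ac}$ is the linear combination of the $Z_{c'}$ that is dual to $ac$.
This depends only on the topology.

Take $\gamma=\gamma_+=\Theta_{a',c'}$. This class vanishes on every $Z_{c''}$ other
than $Z_{c'}$, and its degree is less than $\dim Z_{c'}$. So the second integral is
zero. The first is $\pm1$ if $(a,c)=(a',c')$, and zero otherwise.
\end{proof}

\subsection{Commutators of shears}
Every word of $\g$ has degree $2-n$ and at least three letters. It therefore has
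at most one high letter, and $\g=\g_{(2)}$. A pair of Poincar\'e dual letters
contains at most one low letter. Hence
\begin{equation}\label{eq:central}
[\g,\g_{(k)}]\subset\g_{(k+1)} .
\end{equation}
The generator $\la1\ra$ has degree $2-n$, so it cannot occur in a cyclic word $P$
on $\Lie_\Sigma$ of that degree. By Lemma \ref{lem:pinned}, if $P$ has no terms of
length less than $k$, then $F_0(P)\in\g_{(k)}$, and its class modulo $\g_{(k+1)}$
depends only on $P^{[k]}$.

\begin{lemma}\label{lem:words}
There are a metric on $\Sigma$ and a basis $r_1,\dots,r_J$ of $\g$ with the
following properties. The words of $r_j$ have exactly $k_j$ low letters, and
$k_1\le\dots\le k_J$. For each $j$ there are vector fields $V^0,\dots,V^{k-2}$ on
$\Sigma$, where $k=k_j$, such that the operators $S_i=S_{V^i}$ satisfy
\begin{equation}\label{eq:word}
F_0\bigl(\xi^{(2)}_{S_{k-2}}\cdots\xi^{(2)}_{S_1}P^{(2)}_{S_0}\bigr)\equiv r_j
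\mod\g_{(k+1)} .
\end{equation}
\end{lemma}

\begin{proof}
By invariance of $\tr$ and the Jacobi identity, $\g$ has a basis of words
\[
r=\tr\bigl(X_{a_0}[X_{a_1},[\dots,[X_{a_{k-2}},y]\dots]]\bigr),\qquad
y=X_a\ \text{ or }\ y=[X_a,X_c],
\]
with $a_i,a$ low and $c$ high. Put $\Theta=\lambda_a$ in the first case and
$\Theta=\Theta_{a,c}$ in the second. The condition that $r$ has degree $2-n$ says
exactly that
\[
\sum_{i=0}^{k-2}(|a_i|-1)=|\Theta| .
\]
So we can write $\Theta=\beta_0\cdots\beta_{k-2}$, where $\beta_i$ is a product of
$|a_i|-1\geq1$ angular classes.

We first evaluate \eqref{eq:word} for the operators
$S_i=S_{\ell_{a_i},\beta_i}$. Let $\gamma$ be one of the $\lambda_{a'}$, or the
product $\beta_0\cdots\beta_{i-1}$. Then $\gamma\lambda_{a_i}=0$ by
\eqref{eq:vanish}. Also $\int\beta_i\gamma=0$, by \eqref{eq:vanish} or because
$|\Theta|<m$. Hence $S_i\gamma=0$, and \eqref{eq:sym} and \eqref{eq:leading} give
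\[
\xi^{(2)}_{S_i}\la\gamma\ra=\pm[\la\lambda_{a_i}\ra,\la\gamma\beta_i\ra].
\]
In particular $\xi^{(2)}_{S_i}\la\lambda_{a'}\ra=0$. By \eqref{eq:sym} the two
terms of $S_0$ contribute equally to $P^{(2)}_{S_0}$, so
$P^{(2)}_{S_0}=\pm\tr(\la\lambda_{a_0}\ra\la\beta_0\ra)$. By induction,
\[
\xi^{(2)}_{S_{k-2}}\cdots\xi^{(2)}_{S_1}P^{(2)}_{S_0}
=\pm\tr\bigl(\la\lambda_{a_0}\ra[\la\lambda_{a_1}\ra,[\dots,
[\la\lambda_{a_{k-2}}\ra,\la\Theta\ra]\dots]]\bigr).
\]
By Lemma \ref{lem:pinned}, $F_0$ sends this to $\pm r$ modulo $\g_{(k+1)}$.

Modulo $\g_{(k+1)}$, the left-hand side of \eqref{eq:word} is a multilinear
function of $S_0,\dots,S_{k-2}$, and this function does not depend on the metric
of $\Sigma$. By Lemma \ref{lem:linear} there is one metric for which all the
finitely many operators $S_{\ell_{a_i},\beta_i}$ are approximated by operators
$S_V$, as closely as we wish. A small perturbation of a basis of
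$\g_{(k)}/\g_{(k+1)}$ is again a basis.
\end{proof}

We fix this metric on $\Sigma$, and any metrics on the rest of $N$ and on
$M^\circ$ as in Section \ref{sec:necks}.

\begin{proposition}\label{prop:family}
There are shears $V(\tau)$, depending affinely on $\tau\in\R^J$, with the following
property. Let $W^L(\tau)$ be the potential of $g_{L,V(\tau)}$, and let
$R^L_j(\tau)\in\g$ be the element given by Lemma \ref{lem:variation}, so that
\[
\p_{\tau_j}W^L(\tau)=R_j^L(\tau)\cdot W^L(\tau).
\]
As $L\to\infty$, uniformly for $\tau$ in a compact set, $W^L(\tau)$ and
$R^L_j(\tau)$ stay bounded and $R_j^L(\tau)\to r_j$ in $\g/\g_{(k_j+1)}$.
\end{proposition}

\begin{proof}
A \emph{program} is a finite list $\pp=(V^1,\dots,V^l)$ of vector fields on
$\Sigma$ depending affinely on a parameter. It defines the shear
$V_s=\sum\chi_i(s)V^i$, where the $\chi_i\ge0$ are bump functions of integral $1$
with consecutive disjoint supports in $[\frac14,\frac34]$. Put
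$\phi_i=e^{\xi_{V^1}}\cdots e^{\xi_{V^i}}$ and $\phi(\pp)=\phi_l$. These
automorphisms are the identity up to longer words. By Lemma \ref{lem:transport},
the limit of \eqref{eq:R} for the variation of the parameter is $F_0(Q(\pp))$,
where
\[
Q(\pp)=\sum_i\int_0^1\phi_{i-1}\,e^{\sigma\xi_{V^i}}P_{\dot V^i}\,d\sigma .
\]
For a concatenation, and for the reversed program
$\bar\pp=(-V^l,\dots,-V^1)$, this formula gives
\[
Q(\pp\pp')=Q(\pp)+\phi(\pp)Q(\pp'),\qquad \phi(\bar\pp)=\phi(\pp)^{-1},\qquad
Q(\bar\pp)=-\phi(\pp)^{-1}Q(\pp).
\]
So if $V$ does not depend on the parameter, then
\[
Q(\pp\,(V)\,\bar\pp)=\bigl(1-\phi(\pp)\,e^{\xi_V}\phi(\pp)^{-1}\bigr)Q(\pp).
\]
If $Q(\pp)$ starts in length $k$, this starts in length $k+1$, with the term
$-\xi^{(2)}_{S_V}Q(\pp)^{[k]}$.

For each $j$ take the vector fields of Lemma \ref{lem:words}. Put
$\pp_0=(\tau_jV^0)$ and $\pp_i=\pp_{i-1}\,(-V^i)\,\bar\pp_{i-1}$. For every value
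of $\tau_j$, the word $Q(\pp_{k_j-2})$ starts in length $k_j$ with the word in
\eqref{eq:word}. Let $V(\tau)$ be the shear of the concatenation of these $J$
programs. Concatenation does not change the shortest terms.

Every sequence with $L\to\infty$ and $\tau$ convergent is admissible. By
Proposition \ref{prop:chen} and Lemma \ref{lem:transport}, it has a subsequence
along which $W^L(\tau)$ and $R^L_j(\tau)$ converge. The limit of $R^L_j(\tau)$ is
congruent to $r_j$ modulo $\g_{(k_j+1)}$, by \eqref{eq:word}. The uniform
statements follow.
\end{proof}

\section{The realization theorem and formality}\label{sec:main}

We now solve the equation $W^g=W$ exactly and draw the consequences.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented manifold with $b_1(M)=0$. A minimal unital
$C_\infty$-structure on $H^*(M,\R)$ equals $\mu^g$ for some Riemannian metric $g$
if and only if it is a cyclic minimal model of $M$. The metric can be chosen so
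that the map $g\mapsto W^g\in\Oo$ is a submersion at $g$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:variation}. If $n\le6$, a potential
has only cubic words, so $\Oo$ is a point. Let $n\ge7$, let $W\in\Oo$, and take the
family of Proposition \ref{prop:family}.

The potentials $W^L(0)$ are bounded and lie in the closed orbit $\Oo$. So there are
elements $\Psi^L$ in a fixed compact subset of $G$ with $\Psi^LW^L(0)=W$.

Join $0$ to $\tau$ by the polygonal path that changes $\tau_1,\dots,\tau_J$ one at
a time, in this order. Integrating $d\Phi\,\Phi^{-1}=\sum R^L_j\,d\tau_j$ along it
gives a continuous map $\Phi^L\colon\R^J\to G$ with
\[
W^L(\tau)=\Phi^L(\tau)\,W^L(0).
\]
For large $L$ it is uniformly bounded on each compact set. It remains to solve
$\Phi^L(\tau)=\Psi^L$.

Define coordinates on $G$ by $\log\Phi=\sum x_j(\Phi)r_j$. Let $\tau_{<k}$ be
obtained from $\tau$ by setting $\tau_i=0$ whenever $k_i\ge k$. Work modulo
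$\exp\g_{(k+1)}$. By Proposition \ref{prop:family}, the part of the path from
$\tau_{<k}$ to $\tau$ contributes a factor that converges to
$\exp(\sum_{k_i=k}\tau_ir_i)$. This element is central by \eqref{eq:central}.
Hence, uniformly on compact sets,
\begin{equation}\label{eq:triangular}
x_j(\Phi^L(\tau))=\tau_j+x_j\bigl(\Phi^L(\tau_{<k_j})\bigr)+o(1).
\end{equation}

Choose radii $\varrho_2,\varrho_3,\dots$ successively. Given the radii of index
less than $k$, there is a constant $C_k$ such that
\[
|x_j(\Phi^L(\tau_{<k}))|+|x_j(\Psi^L)|\le C_k
\]
for all $j$ and all large $L$, whenever $|\tau_i|\le\varrho_{k_i}$ for $k_i<k$. Put
$\varrho_k=C_k+1$. Consider the box $|\tau_j|\le\varrho_{k_j}$, and fix a large $L$.
By \eqref{eq:triangular}, the function $x_j(\Phi^L(\tau))-x_j(\Psi^L)$ is positive
on the face $\tau_j=\varrho_{k_j}$ and negative on the opposite face. By the
Poincar\'e--Miranda form of Brouwer's theorem, these $J$ functions have a common
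zero $\tau$. The smooth metric $g=g_{L,V(\tau)}$ has potential $W$.

Finally, on the box the matrix of the $R^L_j(\tau)$ in the basis $r_j$ is a bounded
unipotent triangular matrix plus $o(1)$. For large $L$ the $R^L_j(\tau)$ therefore
span $\g$, and the $\p_{\tau_j}W^L$ span the tangent space of $\Oo$.
\end{proof}

In the corollaries $M$ is as in Theorem \ref{thm:main}.

\begin{corollary}\label{cor:formal}
The manifold $M$ is formal if and only if it has a Riemannian metric with
$\mu_k^g=0$ for all $k\ge3$.
\end{corollary}

\begin{proof}
Formality over $\Q$ and over $\R$ are equivalent \cite{Sullivan1977}. They mean
that the cup product, with zero higher multiplications, is a minimal model. This
model is cyclic.
\end{proof}

\begin{corollary}\label{cor:partial}
There is a metric with $\mu_3^g=\dots=\mu_k^g=0$ if and only if these
multiplications vanish in some minimal model of $M$. In particular, the Harrison
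class $[\mu_3]$ is zero if and only if $\mu^g_3=0$ for some metric.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:orbit}(1). The class $[\mu_3]$
is zero exactly when $\mu_3$ can be removed by an isotopy.
\end{proof}

\begin{corollary}\label{cor:rational}
There is a metric for which all $\mu^g_k$ preserve $H^*(M,\Q)$ and define there a
minimal model of Sullivan's algebra of rational polynomial forms on $M$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:orbit}(1) that algebra has a cyclic minimal model over $\Q$. By
the de Rham theorem of \cite{Sullivan1977}, its extension to $\R$ is a minimal
model of $M$.
\end{proof}

\begin{example}
Let $M=(\mathbb{CP}^2\times S^3)\,\#\,(S^2\times S^5)$, a formal $7$-manifold. Let
$x,y$ be the harmonic $2$-forms whose classes come from $\mathbb{CP}^2$ and $S^2$.
A potential consists of its cubic part and a multiple of
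$\tr([X_x,X_x][X_y,X_y])$. The element $\tr([X_y,X_y]X_{x^2})$ of $\g$ changes this
multiple, so $\Oo$ is a line. By Theorem \ref{thm:main} the number
\[
\int_M\mu_3^g(x,x,y)\wedge y=\int_Md^-(x^2)\wedge y^2-\int_Md^-(xy)\wedge xy
\]
takes every real value as $g$ varies.
\end{example}

\section{Conclusions and final remarks}\label{sec:conclusions}

\begin{enumerate}
\item When $b_1(M)=0$, the only constraints on the Hodge homotopy transfer of a
Riemannian metric are the homotopy type and cyclicity (Theorem \ref{thm:main}).
Whether the multiplications $\mu^g_k$ have a given property for all metrics, or for
some metric, is thus a finite dimensional algebraic question about the orbit
$\Oo$. For instance, $\mu^g$ is independent of $g$ exactly when $\g$ annihilates
the potential.

\item Formality is equivalent to the existence of a metric whose higher
multiplications vanish (Corollary \ref{cor:formal}). None of Kotschick's further
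obstructions to geometric formality survives when one asks only for this
vanishing.

\item Theorem \ref{thm:main} fails if $b_1>0$, where $\Lie$ has to be completed by
length. The tree formula shows that the structure constants of $\mu^g_k$ are
bounded by $C^k$ for each metric. The torus $\T^3$ has the cyclic minimal model
with potential $\tr(X[Y,Z])$. The substitution
$X\mapsto X+\sum_{k\geq1}k!\,{\rm ad}_Y^{2k+1}Z$ is induced by a Hamiltonian
isotopy. It adds to the potential the nonzero terms
$\pm k!\,\tr(({\rm ad}_Y^{k+1}Z)^2)$, which violate that bound. We do not know
whether Corollary \ref{cor:formal} holds when $b_1>0$.

\item Our metrics have very long necks, and we have no control of their conformal
class. It would be interesting to know whether every conformal class realizes all
of $\Oo$, and which part of $\Oo$ is realized under bounds on curvature and
diameter.
\end{enumerate}

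\end{document}
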